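\documentclass{article}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\par\medskip\noindent{\bf proof:}}{\ \qed\par\medskip}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\begin{document}

\title{CZF, Mahlo Sets, and Intuitionistic Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We axiomatize the statements about numbers and number-theoretic functions that are provable in CZF with full Separation, Countable Choice, and arbitrarily large Mahlo sets. For these statements the theory is conservative over Intuitionistic Second Order Arithmetic with countable choice for functions. For $\Pi^1_1$ sentences it is conservative over Intuitionistic Second Order Arithmetic itself.
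\end{abstract}

\section{Introduction}

Aczel's set theory CZF \cite{aczel, AR} has intuitionistic logic and the axioms of Extensionality, Pairing, Union, Strong Infinity, Set Induction, $\Delta_0$ Separation, Strong Collection, and Fullness. The last of these provides, for any $a$ and $b$, a set of total relations from $a$ to $b$ which is {\it full}: every total relation from $a$ to $b$ includes one of its members. We will be concerned with the following additions.
\begin{itemize}
\item Full Separation: $\{x\in a\mid\psi(x)\}$ is a set, for every formula $\psi$.
\item Countable Choice (AC$_\omega$): if $\forall n\in\omega\,\exists y\,\psi(n,y)$, then there is a function $F$ on $\omega$ with $\forall n\,\psi(n,F(n))$.
\item Relativized Dependent Choice (RDC): if $\chi(a)$ and $\forall x(\chi(x)\to\exists y(\chi(y)\wedge\psi(x,y)))$, then there is a function $F$ on $\omega$ with $F(0)=a$ and $\forall n(\chi(F(n))\wedge\psi(F(n),F(n+1)))$. This implies AC$_\omega$.
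\item The Mahlo Axiom: every set belongs to a Mahlo set.
\end{itemize}
Here an inhabited transitive set $I$ is {\it regular} if, whenever $a\in I$ and $R$ is a total relation from $a$ to $I$, some $b\in I$ satisfies $\forall x\in a\,\exists y\in b\;xRy$ and $\forall y\in b\,\exists x\in a\;xRy$. A regular $I$ is {\it inaccessible} if it contains $\omega$ and, for all $a,b\in I$, contains $\{a,b\}$, $\bigcup a$, $a\cap b$, and a full set of relations from $a$ to $b$. Equivalently, $I$ is a regular model of CZF. An inaccessible $M$ is {\it Mahlo} if for each total relation $R$ from $M$ to $M$ there is an inaccessible $I\in M$ with $\forall x\in I\,\exists y\in I\;xRy$. One can make $I$ contain any given $p\in M$, by relating $x$ to $\la p,y\ra$ instead of $y$. Throughout,
\[
T=\text{CZF}+\text{full Separation}+\text{AC}_\omega+\text{the Mahlo Axiom}.
\]

Lubarsky \cite{lub}, confirming a conjecture of Rathjen, proved that CZF + full Separation is equiconsistent with Second Order Arithmetic, $Z_2$. Van den Berg and Moerdijk \cite{BM2} verified further principles, RDC among them, in a categorical version of his model. Jeon \cite{jeon} showed that the strength is still that of $Z_2$ when an inaccessible set is added. We extend this to $T$ + RDC, and we strengthen equiconsistency to an exact description of the theorems of analysis.

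The {\it language of analysis} has variables for numbers and for functions from numbers to numbers, application, symbols for the primitive recursive functions, equality of numbers, and unary predicate letters. Its formulas may have any pattern of number and function quantifiers. Those without function variables are {\it arithmetical}. In set theory the variables range over $\omega$ and $\omega^\omega$, and the predicate letters denote arbitrary subsets of $\omega$, decidable or not. In Intuitionistic Second Order Arithmetic, HAS, which has full comprehension and no choice, functions are read as their graphs and the letters as free set variables. We use the following theories and schemes, in which $(g)_n(m)$ means $g(\la n,m\ra)$.
\begin{itemize}
\item HA is Heyting Arithmetic, with induction for all arithmetical formulas.
\item IA, intuitionistic analysis, extends HA by induction and the following two schemes, for all formulas of analysis:
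\begin{align*}
\text{AC}_{00}:&\quad\forall n\,\exists m\,\psi(n,m)\to\exists g\,\forall n\,\psi(n,g(n)),\\
\text{AC}_{01}:&\quad\forall n\,\exists f\,\psi(n,f)\to\exists g\,\forall n\,\psi(n,(g)_n).
\end{align*}
\item DC is RDC with function variables for $a,x,y$, and $(g)_n$ for $F(n)$.
\item TI is transfinite induction on the provably well-founded trees of $Z_2$. That is, for each primitive recursive predicate $B$ of finite sequences such that $Z_2\vdash\forall f\,\exists n\,B(f{\upharpoonright}n)$, it contains the scheme
\[
\forall s\,(B(s)\to\psi(s))\wedge\forall s\,(\forall n\,\psi(s\cat n)\to\psi(s))\to\psi(\la\,\ra).
\]
Here $\psi$ is any formula of the theory to which TI is added.
\end{itemize}

\begin{theorem}\label{main}
\begin{enumerate}
\item $T$ and {\rm IA + TI} prove the same formulas of analysis. So do $T$ {\rm + RDC} and {\rm IA + DC + TI}. In particular, for these formulas $T$ is conservative over {\rm HAS + AC}$_{01}$.
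\item $T$ {\rm + RDC}, {\rm CZF} + full Separation, {\rm HAS}, and {\rm HA + TI} all prove the same arithmetical formulas. In particular, $T$ {\rm + RDC} is $\Pi^1_1$-conservative over {\rm HAS} and equiconsistent with $Z_2$.
\end{enumerate}
\end{theorem}

What does this give that equiconsistency does not? For one thing, it survives the addition of axioms. Let $\Sigma$ be any set of sentences of analysis without predicate letters, such as omniscience principles, continuity principles, or the decidable Fan Theorem. By the deduction theorem, $T+\Sigma$ and IA + TI + $\Sigma$ have the same consequences in analysis. If $\Sigma$ is excluded middle for all formulas without predicate letters, then the latter theory, restricted to those formulas, is $Z_2$ with the countable choice scheme. So $T+\Sigma$ is a conservative extension of classical Second Order Arithmetic with choice, for all second order sentences, when reals are read as characteristic functions.

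Nor can the theorem be extended to quantifiers over arbitrary subsets of $\omega$. Consider
\[
\forall X\,(0\in X\vee0\notin X)\to\mathrm{Con}(Z_2).
\]
CZF + full Separation proves this, since there the antecedent yields excluded middle, and hence ZF. But $Z_2$ + DC, if consistent, does not. Thus conservativity already fails for an implication from a $\Pi^1_1$ sentence to a $\Pi^0_1$ sentence. The choice schemes in part 1 have to be present because $T$ proves them. We do not settle whether CZF + full Separation, without choice, is conservative over HAS for all formulas of analysis.

The closest earlier conservation results that we know concern arithmetical sentences. Friedman and \v S\v cedrov \cite{FS1} showed that the number-theoretic theorems of intuitionistic higher order arithmetic and set theory have recursive well-founded proof trees, and so follow from transfinite induction. We borrow that plan. Beeson \cite{bee1, bee2} and Gordeev \cite{gor} proved arithmetical conservation results for Friedman's weak set theories \cite{fri}, the strongest of which has the strength of $Z_2$. Apart from the large sets, part 2 belongs to this tradition. The main new point is the treatment of function quantifiers in part 1, which requires a model of set theory whose whole Baire space is generic for a given sentence. Completeness by way of a syntactic site is a familiar idea (see \cite{pal}), as are sheaf models whose Baire space can be read off from the site \cite{HM}. Other borrowed steps are credited where they occur.

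\section{Interpreting Mahlo Sets in Second Order Arithmetic}\label{real}

We work in the classical theory $S$, which is ZF without Power Set, with Collection, and with $V=L$. Every $\Pi^1_1$ sentence provable in $S$ is provable in $Z_2$. This follows from the interpretation of $S$ in the constructible sets of $Z_2$, for which $\Pi^1_1$ sentences are absolute; see \cite[\S\S VII.3--VII.6]{simpson}.

NOTATION: $\{e\}$ is the $e^{th}$ partial recursive function, $\la\;\ra$ is a primitive recursive coding of tuples, and $e_0,e_1$ are the components of a pair. Church's Thesis, CT, says that every member of $\omega^\omega$ is $\{e\}$ for some $e$. A {\it tree} is, inductively, a function whose domain is a subset of $\omega$ and whose values are trees. Such objects correspond exactly to the well-founded trees of sequences in \cite{lub}. The tree $\bar n$ sends each $i<n$ to $\bar\imath$, and $\bar\omega$ sends each $n$ to $\bar n$.

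Lubarsky's realizability relation is given by:
\begin{itemize}
\item $e\rz a\in b$ iff $e_0\in\dom b$ and $e_1\rz a=b(e_0)$;
\item $e\rz a=b$ iff $\{e_0\}(i)\rz a(i)\in b$ for all $i\in\dom a$, and $\{e_1\}(i)\rz b(i)\in a$ for all $i\in\dom b$;
\item $e\rz\forall x\,\psi(x)$ iff $e\rz\psi(a)$ for every tree $a$;
\item $e\rz\exists x\,\psi(x)$ iff $e\rz\psi(a)$ for some tree $a$;
\item Kleene's clauses for the connectives.
\end{itemize}
Call a sentence {\it realized} if there is a term, built from numerals by Kleene application, which $S$ proves to be defined and to realize it. We quote from \cite{lub} that the realized sentences are closed under intuitionistic deduction and include the axioms of CZF + full Separation, with $\bar\omega$ serving as $\omega$.

Two standard facts will be used freely (compare \cite{mcc}). First, up to uniform recursive translations, a realizer of $\forall x\in a\,\psi(x)$ is an index sending each $i\in\dom a$ to a realizer of $\psi(a(i))$, and a realizer of $\exists x\in a\,\psi(x)$ is some $i\in\dom a$ paired with a realizer of $\psi(a(i))$. Second, a primitive recursive equation at arguments $\bar n$ has a realizer only if it is true, and then a realizer can be computed.

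\begin{lemma}\label{ground}
Every axiom of $T$ {\rm + RDC + CT} is realized.
\end{lemma}

\begin{proof}
Three principles remain to be checked, of which the first two are known \cite{BM2}.
\begin{enumerate}
\item Church's Thesis

From a realizer that $F$ is a function from $\omega$ to $\omega$ we compute an index $e$ and, for each $n$, a realizer of $F(\bar n)=\overline{\{e\}(n)}$. Running $e$ on $n$ and using the second fact above, we realize that $\bar e$ is an index of $F$.

\item dependent choice

Let $e$ realize $\forall x(\chi(x)\to\exists y(\chi(y)\wedge\psi(x,y)))$, and let $k^0\rz\chi(a^0)$. Put $k^{n+1}=\{e\}(k^n)_0$, and let $a^{n+1}$ be the $L$-least tree with $\{e\}(k^n)\rz\chi(a^{n+1})\wedge\psi(a^n,a^{n+1})$. Take the tree sending $n$ to the internal ordered pair of $\bar n$ and $a^n$. It is realized to be a function, because $\bar n=\bar m$ has a realizer only when $n=m$. The remaining realizers are computed from the $k^n$.

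\item the Mahlo Axiom

We build a numbered universe, in the manner of the type-theoretic universes of \cite{RGP, setzer}. Realizers do not depend on the values of quantified variables. So, taking $L$-least witnesses, we have definable operations $F_0,\dots,F_3$ on trees, and fixed realizers that $F_k(a,b)$ is, respectively, $\{a,b\}$, $\bigcup a$, $a\cap b$, and a full set of relations from $a$ to $b$.

Call a tree $\nu$ {\it closed} if it contains the following assignments, where $n$ and $m$ range over $\dom\nu$:
\begin{enumerate}
\item $\la0,n,i\ra\mapsto\nu(n)(i)$, for $i\in\dom\nu(n)$;
\item $\la1,n,e\ra\mapsto$ the tree with domain $\dom\nu(n)$ which sends $i$ to $\nu(\{e\}(i))$, whenever $\{e\}$ maps $\dom\nu(n)$ into $\dom\nu$;
\item $\la2,k,n,m\ra\mapsto F_k(\nu(n),\nu(m))$, for $k\le3$;
\item $\la3\ra\mapsto\bar\omega$.
\end{enumerate}
A single number realizes ``$\nu$ is inaccessible'' for all closed $\nu$. Indeed, (a) gives transitivity, and (c) and (d) give inhabitedness and the closure conditions. For regularity, a realizer of $\forall x\in\nu(n)\,\exists y\in\nu\;xRy$ yields an $e$ as in (b), together with realizers of $\nu(n)(i)\,R\,\nu(\{e\}(i))$. The same realizers show that $\nu(\la1,n,e\ra)$ is the required set.

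Call $\nu$ {\it $e$-closed} if it is closed and $\{e\}$ maps $\dom\nu$ into itself. Regard trees as sets of pairs. An intersection of $e$-closed subsets of a tree is $e$-closed. Hence a tree with any $e$-closed subset has a least one, which remains the least in any larger tree.

Now fix a tree $a$. Let $\Phi(\nu)$ consist of the assignments (a)--(d), the assignment $\la4\ra\mapsto a$, and $\la5,e\ra\mapsto\mu$ whenever $\mu$ is the least $e$-closed subset of $\nu$. Then $\Phi$ takes trees to trees and preserves inclusion. So the sets $\nu_\alpha=\bigcup_{\beta<\alpha}\Phi(\nu_\beta)$ form an increasing chain of trees. The numbers that ever enter a domain form a set by Separation. By Replacement, some $\nu=\nu_\alpha$ therefore satisfies $\Phi(\nu)\subseteq\nu$.

This $\nu$ is closed, and $\nu(\la4\ra)=a$. Given a realizer of $\forall x\in\nu\,\exists y\in\nu\;xRy$, compute an index $e$ for the map which sends $n\in\dom\nu$ to the number of the witness $y$. Then $\nu$ is $e$-closed, so $\mu=\nu(\la5,e\ra)$ is defined and is an $e$-closed subset of $\nu$. Thus $\mu$ is realized to be an inaccessible member of $\nu$, and the given realizer also serves for $\forall x\in\mu\,\exists y\in\mu\;xRy$. None of these computations depends on $a$ or $R$.
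\end{enumerate}
\end{proof}

We will use the model only through the next lemma. A formula $A(X,n)$ is {\it positive} if it is built from primitive recursive equations and formulas $t\in X$ by $\wedge$, $\vee$, and number quantifiers. A set or formula $X$ is {\it $A$-closed} if $\forall n(A(X,n)\to n\in X)$.

\begin{lemma}\label{transfer}
Let $A$ be positive and $k$ a numeral. Suppose that $T$ {\rm + RDC + CT} proves that every $A$-closed subset of $\omega$ contains $k$. Then for each formula $\psi$ of analysis, {\rm IA + TI} proves that if $\psi$ is $A$-closed then $\psi(k)$.
\end{lemma}

\begin{proof}
We first simplify $A$. Assign non-zero codes to the expressions ``$n\in X$'' and to the other numerical instances of subformulas of $A$. Define a primitive recursive $h(p,i,j)$ as follows.
\begin{itemize}
\item If $p$ is ``$n\in X$'', the value is the instance $A(X,n)$.
\item If $p$ is $\exists x\,\theta(x)$, the value is $\theta(i)$. If $p$ is $\forall x\,\theta(x)$, it is $\theta(j)$.
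\item If $p$ is a disjunction, the parity of $i$ selects a disjunct. If $p$ is a conjunction, the parity of $j$ selects a conjunct.
\item If $p$ is a true equation, the value is $0$. In all other cases it is $p$.
\end{itemize}
Call $Y$ {\it $h$-closed} if $0\in Y$ and $\forall p\,\forall i\,(\forall j\;h(p,i,j)\in Y\to p\in Y)$. Let $q$ be the code of ``$k\in X$''.

Suppose $Y$ is $h$-closed, and read $X$ as the set of those $n$ for which the code of ``$n\in X$'' is in $Y$. By induction on subformulas, every true instance is in $Y$, so this $X$ is $A$-closed. Hence $T$ + RDC + CT proves that every $h$-closed set contains $q$. Conversely, if $\psi$ is $A$-closed, then $0$ and the instances that are true when $X$ is read as $\psi$ form a definable $h$-closed class. It therefore suffices to prove, in IA + TI, that any $h$-closed formula $\chi$ holds of $q$.

In $S$, define inductively that $d$ {\it certifies} $p$ if either $p=0$, or $d=\la i,e\ra$ and, for all $j$, $\{e\}(j)$ is defined and certifies $h(p,i,j)$. Let $Y$ be the tree sending $\la p,d\ra$ to $\bar p$ whenever $d$ certifies $p$. Realizers of $\bar p\in Y$ and certificates for $p$ can be computed from each other. So there is an explicit realizer that $Y$ is an $h$-closed subset of $\omega$. By Lemma \ref{ground} there is a term $t$ which, provably in $S$, is defined and certifies $q$.

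Define a partial recursive function $\pi(s)=\la p_s,d_s\ra$ on finite sequences. Start with $\pi(\la\,\ra)=\la q,t\ra$. If $p_s=0$, let $\pi(s\cat j)=\la0,0\ra$. Otherwise, with $d_s=\la i,e\ra$, let $\pi(s\cat j)=\la h(p_s,i,j),\{e\}(j)\ra$. By induction on certificates, $S$ proves that $\pi$ is total and that every infinite sequence has an initial segment $s$ with $p_s=0$. These statements are $\Pi^1_1$, so $Z_2$ proves them too.

Now apply TI twice. First let $B(s)$ say that $s$ is non-empty and that the computation of $\pi$ on the first entry of $s$ halts within $|s|$ steps. Use the formula which says, for non-empty $s$, that this computation halts, and for empty $s$, that $\pi$ is total. This proves that $\pi$ is total.

Next let $B(s)$ say that, for some initial segment $r$ of $s$, the computation of $\pi(r)$ halts within $|s|$ steps and gives $p_r=0$. Use the formula $\chi(p_s)$. If $B(s)$, then $p_s=0$, and so $\chi(p_s)$. If $\chi(p_{s\cat j})$ for all $j$, then $\chi(p_s)$ because $\chi$ is $h$-closed. We conclude $\chi(q)$.
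\end{proof}

\section{Reducing Set Theory to Intuitionistic Analysis}\label{sheaf}

Fix a sentence $\phi$ of analysis which is provable in $T$, or in $T$ + RDC. (For a formula, take its universal closure.) We show that $\phi$ is provable in IA + TI, or in IA + DC + TI, respectively. Up to equivalence in IA and in $T$, we may assume that $\vee$ has been eliminated in favor of $\exists$, and that the atomic subformulas of $\phi$ are $\bot$, equations without function variables, and formulas $f(x)=y$ and $P(x)$ with $x,y$ variables.

The idea is to force with descriptions of an unknown function $\alpha:\omega\to\omega$, whose arguments we call {\it cells}. The only members of Baire space in the extension will be, locally, the subsequences of $\alpha$.

NOTATION: Let $V$ be a decidable set of cells. A {\it statement} over $V$ is either an expression $z\doteq m$ with $z\in V$ and $m\in\omega$, or $\bot$, or $0=0$, or an {\it instance} of a subformula of $\phi$. An instance assigns numbers to the free number variables and sequences $\rho:\omega\to V$ to the free function variables. The instance $(\rho,n,m)$ of $f(x)=y$ is identified with $\rho(n)\doteq m$. A {\it clause} has the form $G\Rightarrow\sigma$, where $\sigma$ is a statement and the {\it guard} $G$ is a finite list of expressions $z\doteq m$. Statements count as clauses with empty guard. A {\it condition} $c$ is a decidable set $V_c$ together with an $\omega$-sequence of clauses over $V_c$, one of which is $0=0$.

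An {\it arrow} $u:d\to c$ is an injection from $V_c$ to $V_d$, with decidable range, which carries each clause of $c$ to a clause of $d$. We write $\sigma|u$ for the image of a statement $\sigma$, and $uv:b\to c$ for the composite of $u$ with $v:b\to d$. If the inclusion is an arrow $d\to c$, then $d$ is an {\it extension} of $c$, and we leave that arrow unnamed. The condition $c+\sigma$ adds the statement $\sigma$ to $c$, and $b\cup d$ has the cells and clauses of both $b$ and $d$. A {\it family} on $c$ is a sequence of arrows $(u_m:d_m\to c)_{m\in E}$ with $E\subseteq\omega$ decidable. All these objects are coded by members of $\omega^\omega$. They can therefore be discussed in IA, and in $T$ they form sets.

A function $\alpha$ satisfies $z\doteq m$ if $\alpha(z)=m$. It satisfies an instance if the formula holds with each $\rho$ replaced by $\alpha\circ\rho$. It is a {\it point} of $c$ if it satisfies all the clauses of $c$, read as implications. This depends only on the values of $\alpha$ on $V_c$. A family is {\it onto} if for each point $\alpha$ of $c$ there are $m\in E$ and a point $\beta$ of $d_m$ with $\alpha(z)=\beta(u_m(z))$ for all $z\in V_c$. Since $\phi$ has finitely many subformulas, being onto is expressed by one formula of analysis.

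Here are rules for a property of families called {\it covering}. We write $c\rhd\sigma$ for ``$c+\sigma$ by itself covers $c$''.
\begin{itemize}
\item[R1.] The identity covers $c$. If a family covers $c$ and each of its members factors through a member of a second family on $c$, then the second covers $c$. If $(u_m:d_m\to c)_m$ covers $c$, and $(v_{mk})_k$ covers $d_m$ for each $m$, then $(u_mv_{mk})_{m,k}$ covers $c$.

\item[R2.] If the extensions $d_m$ cover $c$, and $b$ is an extension of $c$ with $V_b\cap V_{d_m}=V_c$ for all $m$, then the $b\cup d_m$ cover $b$.

\item[R3.] If $z\in V_c$, the conditions $c+(z\doteq m)$, $m\in\omega$, cover $c$. If $z\notin V_c$, then for each $m$ the single extension which adds the cell $z$ and the statement $z\doteq m$ covers $c$. The empty family covers any condition containing $\bot$, or a false numerical equation, or both $z\doteq m$ and $z\doteq m'$ with $m\ne m'$.

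\item[R4.] Let $c^+$ denote an extension of $c$ by new cells, listed without repetition by $\rho^+:\omega\to\omega$, and by no new clauses. Let $\rho$ range over sequences in $V_c$.
\begin{itemize}
\item $c\rhd\sigma$ for every true numerical equation $\sigma$.
\item $c\rhd\theta\wedge\theta'$ iff $c\rhd\theta$ and $c\rhd\theta'$.
\item $c\rhd\theta\to\theta'$ iff $c+\theta\rhd\theta'$.
\item $c\rhd\forall x\,\theta$ iff $c\rhd\theta(n)$ for all $n$.
\item If $c\rhd\theta(n)$ then $c\rhd\exists x\,\theta$. If $c\rhd\exists x\,\theta$ then the $c+\theta(n)$, $n\in\omega$, cover $c$.
\item If $c^+\rhd\theta(\rho^+)$ then $c\rhd\forall f\,\theta$. If $c\rhd\forall f\,\theta$ then $c\rhd\theta(\rho)$.
\item If $c\rhd\theta(\rho)$ then $c\rhd\exists f\,\theta$. If $c\rhd\exists f\,\theta$ then $c^++\theta(\rho^+)$ covers $c$.
\end{itemize}

\item[R5.] Let $\omega$ be partitioned into $V_c$, sets $W_n$, and singletons $\{z_n\}$, for $n\in\omega$. For each $n$, suppose $c$ is covered by extensions $(d_{nm})_{m\in E_n}$ whose cells outside $V_c$ lie in $W_n$. Let $p$ have all of $\omega$ as its cells, and the following clauses:
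\begin{itemize}
\item those of $c$;
\item those of each $d_{nm}$, with $z_n\doteq m$ added to the guard;
\item $z_n\doteq m\Rightarrow\bot$, for $m\notin E_n$.
\end{itemize}
Put $p_{nm}=(p\cup d_{nm})+(z_n\doteq m)$. Then $p$ covers $c$, and for each $n$ the family $(p_{nm})_{m\in E_n}$ covers $p$.

\item[R6.] (This rule is included only in the case of RDC.) Take a partition as in R5 and a decidable set $E$ of finite sequences, containing $\la\,\ra$ and closed under initial segments. Suppose that $d_{\la\,\ra}=c$, and that each $d_s$, $s\in E$, is covered by extensions $d_{s\cat m}$, $s\cat m\in E$, whose cells outside $V_{d_s}$ lie in $W_{|s|}$. Let $G_s$ be the list of all $z_i\doteq s(i)$ for $i<|s|$. Let $p$ have all of $\omega$ as its cells, and the following clauses: those of each $d_s$, with $G_s$ added to the guard, and $G_s\Rightarrow\bot$ for $s\notin E$. Let $p_s$ be $p\cup d_s$ with the statements in $G_s$ added. Then $p$ covers $c$, and for each $n$ the $p_s$ with $s\in E$ and $|s|=n$ cover $p$.
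\end{itemize}

\begin{lemma}\label{sound}
{\rm IA} proves that the onto families are closed under {\rm R1--R5}, and {\rm IA + DC} proves that they are closed under {\rm R6}.
\end{lemma}

\begin{proof}
R1 and R3 are immediate. For R2, a point of $b$ is a point of $c$, and so agrees on $V_c$ with a point of some $d_m$. The two can be pasted together, since the sets of cells are decidable and meet in $V_c$.

For R4, $c\rhd\sigma$ now says that every point of $c$ satisfies $\sigma$, and the rules are those of intuitionistic logic. The two rules mentioning $c^+$ use the following fact: given a point of $c$ and any function $f$, there is a point $\beta$ of $c^+$ which agrees with it on $V_c$ and has $\beta\circ\rho^+=f$.

For R5, let $\alpha$ be a point of $c$. By AC$_{01}$ choose, for each $n$, some $m_n\in E_n$ and a point $\beta_n$ of $d_{nm_n}$ agreeing with $\alpha$ on $V_c$. The function which is $\alpha$ on $V_c$, $\beta_n$ on $W_n$, and $m_n$ at $z_n$ is a point of $p$. Moreover, any point $\gamma$ of $p$ has $m=\gamma(z_n)$ in $E_n$, and is then a point of $p_{nm}$.

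For R6, use DC to choose $m_0,m_1,\dots$ and points $\beta_n$ of $d_{\la m_0,\dots,m_n\ra}$, each agreeing with its predecessor on the cells of the preceding condition. Paste them in the same way. Any point $\gamma$ of $p$ is a point of $p_s$ for $s=\la\gamma(z_0),\dots,\gamma(z_{n-1})\ra$, and this $s$ is in $E$.
\end{proof}

From here to the end of Lemma \ref{truth} we work in $T$ (or $T$ + RDC). Let $\mathcal D$ be {\it any} set of families closed under the rules, and let ``covers'' mean ``belongs to $\mathcal D$''. The category of conditions together with $\mathcal D$ will be called the {\it site}.

By R1, isomorphisms cover, and covering is unaffected by renaming cells. Since arrows have decidable ranges, we can always rename cells so that the members of a family become extensions, with their new cells in a prescribed infinite block. This can be done for countably many families at once, or level by level along a tree of families. We do so without comment when applying R2--R6.

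A {\it sieve} on $c$ is a set of arrows into $c$ closed under precomposition. It {\it covers} if it includes a covering family. These sieves form a Grothendieck topology. Indeed, the maximal sieve covers by R1, stability under pullback follows from R2 after renaming, and transitivity follows from R1 once AC$_\omega$ has chosen a covering family on each $d_m$. We say that something holds {\it locally} at $c$ if it holds after restriction along every arrow of some covering sieve. A condition is {\it null} if the empty family covers it.

Observe that $c\rhd\sigma$ iff the sieve of all $u:d\to c$ such that $d$ contains $\sigma|u$ covers $c$. Consequently $c\rhd\sigma$ is preserved by restriction, and holds if it holds locally.

We use the usual sheaf model of set theory over a site; see \cite[\S5]{BM3}. A {\it name at $c$} is, recursively, a set $x$ of pairs $(u,y)$, with $u:d\to c$ and $y$ a name at $d$, such that $(u,y)\in x$ implies $(uv,y|v)\in x$. Here restriction is defined by
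\[
x|u=\{(v,y)\mid(uv,y)\in x\}.
\]
Any set $Z$ of such pairs generates a name $[Z]=\{(uv,y|v)\mid(u,y)\in Z\}$. Forcing is defined as follows, with parameters tacitly restricted along arrows.
\begin{itemize}
\item $c\Vdash x\in y$ iff the sieve of those $u:d\to c$ for which some $(u,z)\in y$ has $d\Vdash x=z$ covers $c$.
\item $c\Vdash x=y$ iff $d\Vdash z\in y$ for all $(u:d\to c,\,z)\in x$, and likewise with $x$ and $y$ exchanged.
\item $c\Vdash\bot$ iff $c$ is null, and $c\Vdash\psi\wedge\chi$ iff $c$ forces both.
\item $c\Vdash\psi\to\chi$ iff, for all $d\to c$, $d\Vdash\psi$ implies $d\Vdash\chi$.
\item $c\Vdash\forall x\,\psi$ iff $d\Vdash\psi(x)$ for all $d\to c$ and all names $x$ at $d$.
\item $c$ forces a disjunction iff locally one of the disjuncts is forced, and $c\Vdash\exists x\,\psi$ iff locally $\psi(x)$ is forced for some name $x$.
\end{itemize}
As for any site, forcing is preserved by restriction, holds if it holds locally, and respects intuitionistic logic with equality. Bounded quantifiers over $x$ can be evaluated using just the pairs in $x$. Each set $a$ has at each condition a name $\check a$, consisting of all $(u,\check b)$ with $b\in a$. The name $\check\omega$ is forced to be $\omega$. A true primitive recursive equation between names $\check n$ is forced everywhere, and a false one exactly at the null conditions.

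\begin{lemma}\label{axioms}
Every condition forces each axiom of $T$. Given {\rm RDC} and {\rm R6}, it also forces {\rm RDC}.
\end{lemma}

\begin{proof}
Items 1--5 follow the familiar preservation arguments (compare \cite{BM3} and, for large sets, \cite{zieg}). We give the witnesses in order to see where they live.

Let $I$ be either the universe or an inaccessible set having the site as a member. Then $I$ satisfies CZF and contains every function from one of its members into it. For $x,y\in I$, the truth values of ``$x$ is a name at $d$'', ``$d\Vdash x\in y$'', and ``$d\Vdash x=y$'', taken as subsets of $\{0\}$, belong to $I$. This follows by induction on transitive closures, since the defining recursions use only bounded quantifiers. In items 1--3, $x$ and $y$ are names at $c$ which belong to $I$.

\begin{enumerate}
\item the elementary axioms

Extensionality is built into the definition of forcing, and Set Induction follows by induction on names. The names
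\[
[\{(\mathrm{id},x),(\mathrm{id},y)\}],\qquad\{(uv,z')\mid(u,z)\in x,\ (v,z')\in z\},\qquad\check\omega
\]
witness Pairing, Union, and Strong Infinity, and belong to $I$. Separation for $\psi$ is witnessed by $\{(u,z)\in x\mid\dom u\Vdash\psi(z)\}$, which exists by full Separation. When $\psi(z)$ is $z\in y$, this name belongs to $I$.

\item fullness

Fix $u:d\to c$. An {\it answer} to $(v,a)\in x|u$ is a covering family $(v_m)_{m\in E}$ on $\dom v$, together with names $b_m$ such that $(vv_m,b_m)\in y|u$. By Exponentiation the answers form a set in $I$. A {\it table} is a relation which assigns to each member of $x|u$ at least one answer to it, and nothing else. By Fullness and $\Delta_0$ Separation there is a set of tables in $I$ such that every table includes one of them. For a table $t$, let $R_t$ be the name generated by all pairs
\[
(vv_m,\ \text{the internal ordered pair of }a|v_m\text{ and }b_m)
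\]
arising from $t$. Then $d$ forces that $R_t$ is a total relation from $x$ to $y$.

Suppose $d$ forces that $R$ is such a relation. By AC$_\omega$, the answers all of whose pairs are forced into $R$ make up a table. It includes some $t$ from our set, and then $d\Vdash R_t\subseteq R$. Use Strong Collection in $I$ (regularity, if $I$ is a set) to gather such sets of tables for all $u$. The resulting pairs $(u,R_t)$ generate a name in $I$ which is forced to be full.

\item strong collection

Suppose that for each $(u,a)\in x$, locally at $\dom u$ some name $b\in I$ is forced to satisfy $\psi(a,b)$. By AC$_\omega$ there are a covering family $(v_m)_{m\in E}$ on $\dom u$ and names $b_m\in I$ with $\dom v_m\Vdash\psi(a,b_m)$. Call $w=\{(v_m,b_m)\mid m\in E\}$ a {\it witness} for $(u,a)$, and note that $w\in I$. Strong Collection, or regularity, gives a set in $I$ of pairs $((u,a),w)$, each $w$ a witness for its $(u,a)$, in which every member of $x$ occurs. The corresponding pairs $(uv_m,b_m)$ generate a name $z\in I$, and
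\[
c\Vdash\forall a\in x\,\exists b\in z\,\psi(a,b)\ \wedge\ \forall b\in z\,\exists a\in x\,\psi(a,b).
\]
When $I$ is the universe, this shows that Strong Collection is forced.

\item inaccessible sets

For $I$ a set, let $\dot I$ be the name at $c$ consisting of all $(u,a)$ with $a\in I$ a name at $\dom u$. Its restriction along $d\to c$ is the corresponding name at $d$. It is forced to be transitive because $I$ is transitive, to be regular by item 3, and to be inaccessible by items 1 and 2.

\item the Mahlo Axiom

Given a name $x$ at $c$, take a Mahlo set $M$ containing $x$ and the site. Then $c$ forces that $x\in\dot M$ and that $\dot M$ is inaccessible. Suppose some condition, which we again call $c$, forces $\forall a\in\dot M\,\exists b\in\dot M\;aRb$. Each pair in $\dot M$ has a witness in $M$, in the sense of item 3.

For any $t\in M$, the set $\{t\}\cap\dot M$ belongs to $M$, by the remark on truth values. By regularity, some member of $M$ contains a witness for each element of $\{t\}\cap\dot M$. Relate $t$ to all such members of $M$. This is a total relation, so there is an inaccessible $I\in M$, containing the site, on which it is still total. Then every pair in $\dot I$ has a witness in $I$, so $c\Vdash\forall a\in\dot I\,\exists b\in\dot I\;aRb$. Also $\dot I\in M$, so $c\Vdash\dot I\in\dot M$. By item 4, $\dot I$ is forced to be inaccessible.

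\item countable choice

Suppose $c\Vdash\forall n\in\omega\,\exists y\,\psi(n,y)$. By AC$_\omega$ there are covering families $(d_{nm})_{m\in E_n}$ on $c$ and names $y_{nm}$ with $d_{nm}\Vdash\psi(\check n,y_{nm})$. Form $p$ and the $p_{nm}$ as in R5. Note that $p_{nm}$ extends $d_{nm}$. Let $F$ be the name at $p$ generated by attaching to each arrow $p_{nm}\to p$ the internal pair of $\check n$ and $y_{nm}$.

For each $n$ the $p_{nm}$ cover $p$, so $F$ is forced to have domain $\omega$, and its pairs satisfy $\psi$. To see that $F$ is single-valued, suppose an arrow $b\to p$ factors through both $p_{nm}$ and $p_{nm'}$. If $m\neq m'$, then $b$ is null by R3. If $m=m'$, the two factorizations coincide, since $p_{nm}\to p$ is the identity on cells, and so they give the same name. Since $p$ covers $c$, the existence of a choice function is forced at $c$.

\item dependent choice

Suppose $c$ forces the hypotheses of RDC, with initial value $x_{\la\,\ra}$. Using RDC, with AC$_\omega$ at each level, build a tree of covers $(d_s)_{s\in E}$ as in R6 and names $x_s$ at $d_s$, such that $d_{s\cat m}\Vdash\chi(x_{s\cat m})\wedge\psi(x_s,x_{s\cat m})$. Generate $F$ by attaching to $p_s\to p$ the internal pair of $\check n$ and $x_s$, where $n=|s|$. As in item 6, $F$ is forced to be a function on $\omega$, and its value at $0$ is $x_{\la\,\ra}$. Since $p_{s\cat m}$ extends $p_s$, it forces $\chi(F(n))\wedge\psi(F(n),F(n+1))$. For each $n$ these conditions cover $p$, and $p$ covers $c$.
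\end{enumerate}
\end{proof}

We next identify the Baire space of the model. For $\rho:\omega\to V_c$, and for a predicate letter $P$, define names at $c$ by
\begin{align*}
F_\rho&=\{(u,(n,m)^{\vee})\mid\dom u\text{ contains }(\rho(n)\doteq m)|u\},\\
\dot P&=\{(u,\check n)\mid\dom u\text{ contains }P(n)\},
\end{align*}
where $(n,m)^\vee$ is the check name of the ordered pair. The restriction of $F_\rho$ along $u$ is $F_{u\circ\rho}$.

\begin{lemma}\label{baire}
Each $F_\rho$ is forced to be a function from $\omega$ to $\omega$. Conversely, if $c\Vdash x\in\omega^\omega$, then locally at $c$ there is a $\rho$ for which $x=F_\rho$ is forced.
\end{lemma}

\begin{proof}
The first part of R3 makes $F_\rho$ total, and the last part makes it single-valued.

For the converse, use AC$_\omega$ to choose covering families $(d_{nm})_{m\in E_n}$ on $c$ and numbers $k_{nm}$ with $d_{nm}\Vdash x(\check n)=\check k_{nm}$. Arrange the cells as in R5, leaving in each $W_n$ a cell $\rho(n)$ which no $d_{nm}$ uses. Add to $d_{nm}$ the cell $\rho(n)$ and the statement $\rho(n)\doteq k_{nm}$. By R3 and R1 the families still cover. Now form $p$ by R5. Then $p_{nm}\Vdash x(\check n)=\check k_{nm}=F_\rho(\check n)$. Hence $p\Vdash x(\check n)=F_\rho(\check n)$ for every $n$. So $p\Vdash x=F_\rho$, and $p$ covers $c$.
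\end{proof}

For an instance $\sigma$, let $\sigma^*$ be its set-theoretic reading, with $\check n$, $F_\rho$, and $\dot P$ in place of $n$, $\rho$, and $P$.

\begin{lemma}\label{truth}
For every condition $c$ and every instance $\sigma$ over $V_c$, $c\Vdash\sigma^*$ iff $c\rhd\sigma$.
\end{lemma}

\begin{proof}
We use induction on the subformulas of $\phi$, for all conditions at once. Recall that both relations are preserved by restriction and hold if they hold locally.

For a true numerical equation both sides hold. For a false one, or for $\bot$, both say that $c$ is null. For $f(x)=y$ and $P(x)$, both say that locally the condition contains $\sigma$. Here we use that only null conditions force the check names of different numbers, or of different pairs, to be equal. The cases of $\wedge$ and $\forall x$ are immediate from R4.

Suppose $c\Vdash(\theta\to\theta')^*$. Since $c+\theta\rhd\theta$, the induction hypothesis gives $c+\theta\Vdash\theta^*$. Hence $c+\theta$ forces $\theta'^*$, so $c+\theta\rhd\theta'$, and $c\rhd\theta\to\theta'$. Conversely, suppose $c\rhd\theta\to\theta'$, and let $d\to c$ force $\theta^*$. Then $d+\theta$ covers $d$, and $d+\theta\rhd\theta'$. So $d\rhd\theta'$, and $d$ forces $\theta'^*$.

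Suppose $c\Vdash(\forall f\,\theta)^*$. Then $c^+\Vdash\theta(\rho^+)^*$, so $c^+\rhd\theta(\rho^+)$, and $c\rhd\forall f\,\theta$. Conversely, suppose $c\rhd\forall f\,\theta$. For every $d\to c$ and every $\rho:\omega\to V_d$ we have $d\rhd\theta(\rho)$, and so $d\Vdash\theta(\rho)^*$. By Lemma \ref{baire}, any name for a member of $\omega^\omega$ is locally equal to some $F_\rho$. Hence $c\Vdash(\forall f\,\theta)^*$.

Suppose $c\Vdash(\exists f\,\theta)^*$. By Lemma \ref{baire}, locally some $\theta(\rho)^*$ is forced. So locally $\rhd\,\theta(\rho)$ holds, and with it $\rhd\,\exists f\,\theta$. Hence $c\rhd\exists f\,\theta$. Conversely, if $c\rhd\exists f\,\theta$, then $c^++\theta(\rho^+)$ covers $c$ and forces $\theta(\rho^+)^*$. The case of $\exists x$ is the same, using the names $\check n$ and the cover $(c+\theta(n))_n$.
\end{proof}

Let $c_0$ be the condition with no cells whose only clause is $0=0$, and let $J$ be the family consisting of $c_0+\phi\to c_0$. Apply Lemma \ref{axioms} to the finitely many axioms used in the proof of $\phi$. We get $c_0\Vdash\phi^*$, and so $J\in\mathcal D$ by Lemma \ref{truth}. Thus $T$ (or $T$ + RDC) proves:
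\[
\text{every set of families closed under the rules contains }J.\tag{$*$}
\]

It remains to bring $(*)$ into the form required by Lemma \ref{transfer}. An application of a rule, with each direction of an ``iff'' counted separately, has one conclusion and at most countably many premises. Code it by a single function, which lists the conclusion, the premises, and the auxiliary data. That data consists of the conditions, sequences, and partitions mentioned in the rule, and, for R1, the factorizations, which AC$_\omega$ allows us to list.

The assertion that a function codes an application is built from quantifier-free formulas by $\wedge$, $\vee$, and number quantifiers. For example, ``every clause of $c$ is carried to a clause of $d$'' has the form $\forall j\,\exists j'\,\forall i\,(\dots)$, and decidability of a range has the form $\forall y\,(\exists z\,(\dots)\vee\forall z\,(\dots))$. The only implications needed have quantifier-free antecedents, and so are disjunctions. Furthermore, a quantifier-free formula about a total $\{e\}$ is $\Sigma^0_1$ in $e$. So there is a positive formula $A(X,n)$ which says:
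\begin{quote}
for some $e$, the function $\{e\}$ is total and codes an application of a rule, $n$ is an index of its conclusion, and each of its premises has an index in $X$.
\end{quote}
Let $k$ be an index of the (primitive recursive) code of $J$.

Argue in $T$ + RDC + CT. If $X$ is $A$-closed, then the families with an index in $X$ are closed under the rules, because by CT every application has an index. By $(*)$, some index of $J$ is in $X$. Applying R1 with $J$ as both premise and conclusion gives $k\in X$. So Lemma \ref{transfer} applies.

Let $\psi(n)$ say that $\{n\}$ is total and codes an onto family. In IA every total $\{e\}$ exists as a function, by AC$_{00}$. So by Lemma \ref{sound}, IA (with DC, if R6 is included) proves that $\psi$ is $A$-closed. By Lemma \ref{transfer}, adding TI proves $\psi(k)$, that is, that $J$ is onto. The zero function is a point of $c_0$. Hence $c_0+\phi$ has a point, which means that $\phi$ holds. This proves the upper bounds in part 1 of Theorem \ref{main}.

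\section{Interpreting Intuitionistic Analysis in Arithmetic}

Suppose now that $\phi$ is an arithmetical sentence provable in $T$ + RDC, and hence in IA + DC + TI. To prove it in HA + TI we repeat Beeson's proof \cite{bee1} of Goodman's theorem, checking that TI survives both of its steps. Treat $\vee$ as defined from $\exists$, and list the existential subformulas of $\phi$ as $\exists y\,\theta_i(\vec x,y)$. Let $H$ be HA + TI, with the schemes extended to a new binary predicate $G$, and with axioms saying that $G$ is single-valued and that
\[
G(\la i,\vec x\ra,y)\to\theta_i(\vec x,y),\qquad\exists y\,\theta_i(\vec x,y)\to\exists y\,G(\la i,\vec x\ra,y).
\]

The first step is Kleene realizability in $H$, using functions partial recursive in the partial oracle $G$. An atomic formula is realized, by any number, iff it is true. Function variables range over total indices, which realizers receive and supply as they do numbers. The usual realizers work for IA + DC: a realizer of the hypothesis of a choice scheme computes the choices, by iteration in the case of DC. For TI, let $a$ and $b$ realize its two hypotheses. The Recursion Theorem gives an $e$ with
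\[
\{e\}(s)\simeq\begin{cases}\{\{a\}(s)\}(0)&\text{if }B(s),\\ \{\{b\}(s)\}(\lambda n.\{e\}(s\cat n))&\text{otherwise.}\end{cases}
\]
TI for the formula ``$\{e\}(s)$ is defined and realizes $\psi(s)$'' shows that $\{e\}(\la\,\ra)$ realizes the conclusion.

By induction on the subformulas $\theta$ of $\phi$, a realized $\theta(\vec x)$ is true, and a fixed index computes from $\vec x$ a realizer of $\theta(\vec x)$ whenever it is true. At an existential quantifier, the index asks $G$ for a witness. Since $\phi$ is realized, $H\vdash\phi$.

The second step removes $G$ by forcing in HA + TI. A condition is now a finite function $p$ such that $p(\la i,\vec x\ra)=y$ implies $\theta_i(\vec x,y)$. Put
\begin{align*}
p\Vdash G(a,y)&\quad\text{iff}\quad\forall q\supseteq p\;\exists r\supseteq q\;\;r(a)=y,\\
p\Vdash\exists x\,\psi&\quad\text{iff}\quad\forall q\supseteq p\;\exists r\supseteq q\;\exists x\;\;r\Vdash\psi.
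\end{align*}
Other atomic formulas are forced iff true, and $\wedge,\to,\forall$ have their Kripke clauses. This respects intuitionistic logic, and by induction a formula without $G$ is forced iff it is true. Induction and TI for $\psi$ are forced by applying the same schemes to ``$p\Vdash\psi$''. Single-valuedness and the first displayed axiom of $H$ are forced by the definition of a condition. The second is forced because, if $\exists y\,\theta_i(\vec x,y)$, any condition is either defined at $\la i,\vec x\ra$ or can be extended to be. So the empty condition forces $\phi$, and HA + TI proves $\phi$.

\section{Interpreting Transfinite Induction in CZF + full Separation}

By full Separation, $\omega$ and its subsets satisfy HAS, and every formula of analysis defines a set. AC$_\omega$ gives AC$_{00}$ and AC$_{01}$, and RDC gives DC. All the remaining inclusions in Theorem \ref{main} therefore follow from the next lemma. Results of this kind are due to Friedman and \v S\v cedrov \cite{FS2} and to Berardi \cite{ber}; we include a proof of the form we need.

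\begin{lemma}
{\rm HAS} proves {\rm TI}.
\end{lemma}

\begin{proof}
Let $B$ be as in the definition of TI, and assume the two hypotheses on $\psi$. Let $Q(s)$ say that $\psi(t)$ holds for every $t\supseteq s$ which has no proper initial segment in $B$. Then $Q$ passes to extensions, and $B(s)$ implies $Q(s)$. By cases on $B(s)$, $\forall n\,Q(s\cat n)$ implies $Q(s)$. It is enough to prove $Q(\la\,\ra)$.

Write $Z_2$ with $\bot,\wedge,\to,\forall$ only. Define forcing over finite sequences by the Kripke clauses, with quantifiers ranging over all numbers and all sets, and with these atomic clauses:
\begin{itemize}
\item $s\Vdash\bot$ iff $Q(s)$;
\item $s\Vdash m=n$ iff $m=n$ or $Q(s)$;
\item $s\Vdash n\in X$ iff $Q(t)$ holds for every $t\supseteq s$ having an initial segment $r$ with $\la r,n\ra\in X$.
\end{itemize}
If $Q(s)$, then $s$ forces everything. Double negation elimination is forced for equations because they are decidable, and for $n\in X$ because it is interpreted as a negation. It is therefore forced for all formulas. Induction is forced by induction in HAS. Comprehension for $\theta$ is witnessed by $\{\la r,n\ra\mid r\Vdash\neg\theta(n)\}$. So each theorem of $Z_2$ is forced.

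One such theorem says that any set $Y$ which includes $B$, and which contains $t$ whenever it contains every $t\cat n$, contains $\la\,\ra$. (Otherwise the leftmost path outside $Y$ would avoid $B$.) Take $Y=\{\la t,t\ra\mid t\text{ a finite sequence}\}$. Then $s\Vdash t\in Y$ iff every common extension of $s$ and $t$ satisfies $Q$. So $Y$ is forced to include $B$. Suppose $s\Vdash\forall n\;t\cat n\in Y$, and let $u$ extend both $s$ and $t$. Each $u\cat m$ extends $s$ and some $t\cat n$, and so satisfies $Q$. Hence $Q(u)$, which shows that $s\Vdash t\in Y$. We conclude that $\la\,\ra\Vdash\la\,\ra\in Y$, and this gives $Q(\la\,\ra)$.
\end{proof}

This completes the proof of Theorem \ref{main}. The equiconsistency in part 2 is the case of the formula $0=1$, together with the negative translation of $Z_2$ into HAS.

\end{document}
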